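\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\CL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\tg}{\tilde g}

\title{\bf Semilinear equations with a boundary Leray-Hardy potential
and measure data:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and V\'eron on the problem
$-\Delta u+\mu|x|^{-2}u+g(u)=\nu$ in $\Omega$, $u=\lambda+k\delta_0$ on
$\partial\Omega$, where $0\in\partial\Omega$, $\mu\geq-N^2/4$, $g$ is a
subcritical absorption and $\nu,\lambda$ are signed measures. We write down a
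function which solves the problem up to an integrable error, and we remove the
error by convex minimization. No Green or Poisson kernel of the Hardy operator
and no Kato inequality is needed, and the weak $\Delta_2$-condition is dropped.
\end{abstract}

\noindent{\small{\bf Key Words}: Hardy potential, measure data, absorption,
boundary singularity.}

\noindent{\small{\bf MSC2010}: 35J61, 35J75, 35R06.}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N_+=\{x_N>0\}$, $N\geq2$, be a bounded smooth domain with
$0\in\partial\Omega$, and let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$.
For $\mu\geq\mu_1:=-N^2/4$ the operator
$$\CL u=-\Delta u+\frac{\mu}{|x|^2}u$$
is positive. Indeed, with $R=\sup_\Omega|x|$, the improved Hardy inequality
\cite{Caz} gives
\begin{equation}\label{hardy}
Q(v):=\int_\Omega\Big(|\nabla v|^2+\frac{\mu}{|x|^2}v^2\Big)dx\geq
\frac14\int_\Omega\frac{v^2\,dx}{|x|^2\ln^2(|x|/R)}
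\qquad\text{for }v\in C^1_c(\Omega).
\end{equation}
The completion $H$ of $C^1_c(\Omega)$ for $\sqrt Q$ is compactly embedded in
$L^2(\Omega)$, so $\CL$ has a first eigenvalue $\ell>0$ with a positive
eigenfunction $\gamma\in H$. This article concerns the problem
\begin{equation}\label{P}
\CL u+g(u)=\nu\ \text{ in }\Omega,\qquad
u=\lambda+k\delta_0\ \text{ on }\partial\Omega,
\end{equation}
where, throughout, $g:\R\to\R$ is continuous and nondecreasing with $g(0)=0$.

For $\mu=0$ the theory of boundary measure data goes back to Gmira and V\'eron
\cite{GmVe}. For $\mu\geq\mu_1$, Chen and V\'eron developed the linear theory
in \cite{ChVe1} and solved \eqref{P} in \cite{ChVe2}. They treat the Dirac mass
at $0$, the other measures, and their sum in three separate constructions, each
by exhaustion with punctured domains. These use the Green and Poisson kernels
of $\CL$, a Kato inequality, the nonlinear theory for bounded potentials and,
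for the sum, a weak $\Delta_2$-condition on $g$. For $N\geq3$, Barbatis, Gkikas
and Tertikas handle boundary data without that condition in the preprint
version of \cite{BGT}, starting from a parabolic boundary Harnack inequality
and two-sided heat and Martin kernel bounds. The related works \cite{BMN,GkNg}
also rest on Green and Martin kernel estimates.

We keep the notion of solution of \cite{ChVe2}. Put $d\gamma=\gamma\,dx$,
$\CL^*\zeta=\gamma^{-1}\CL(\gamma\zeta)$ in the sense of distributions, and
$$\X=\{\zeta\in C(\overline\Omega):\ \gamma\zeta\in H,\
\rho\,\CL^*\zeta\in L^\infty(\Omega)\}.$$
Observe that $1\in\X$ and $\CL^*1=\ell$. It is convenient to gather all the
data in one measure.

\begin{definition}
Let $m$ be a finite signed measure on $\overline\Omega$. A function
$u\in L^1(\rho^{-1}d\gamma)$ is a weak solution with datum $m$ if
$g(u)\in L^1(d\gamma)$ and
\begin{equation}\label{weak}
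\int_\Omega\big(u\CL^*\zeta+g(u)\zeta\big)d\gamma
=\int_{\overline\Omega}\zeta\,dm\qquad\text{for all }\zeta\in\X.
\end{equation}
If such a $u$ exists, $m$ is called $g$-good. When $g=0$ we call $u$ a linear
solution.
\end{definition}

Set $\alpha_\pm=1-\frac N2\pm\sqrt{\mu-\mu_1}$, so that
$\alpha_++\alpha_-=2-N$, and
$$a(r)=r^{\alpha_-}\ \text{ if }\mu>\mu_1,\qquad
a(r)=r^{\alpha_-}\ln(1/r)\ \text{ if }\mu=\mu_1 .$$
The singular kernel $\phi$ is the positive $\CL$-harmonic function which
vanishes on $\partial\Omega\setminus\{0\}$ and satisfies
\begin{equation}\label{phi}
\phi(x)=\frac{\rho(x)}{|x|}\,a(|x|)\,(1+o(1))\qquad\text{as }x\to0 .
\end{equation}
It is a linear solution with datum $c_\mu\delta_0$ (see Proposition
\ref{kernel}), where the value of $c_\mu=\ell\int_\Omega\phi\,d\gamma>0$ is
fixed by the normalization of $\gamma$. Let
$\beta=-\partial\gamma/\partial{\bf n}$, with ${\bf n}$ the outward normal. The
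data in \eqref{P} are a real number $k$ and signed Radon measures $\nu$ on
$\Omega$ and $\lambda$ on $\partial\Omega\setminus\{0\}$ such that
\begin{equation}\label{data}
\int_\Omega\gamma\,d|\nu|+\int_{\partial\Omega\setminus\{0\}}\beta\,d|\lambda|<\infty .
\end{equation}
A weak solution of \eqref{P} is a weak solution with datum
$m=\gamma\nu+\beta\lambda+kc_\mu\delta_0$.

Write $\tg(s)=g(s)-g(-s)$ and, when $\alpha_-<0$, $p^*_\mu=1-2/\alpha_-$. In
particular $p_0^*=\frac{N+1}{N-1}$. The growth condition attached to
$(\nu,\lambda)$ is
\begin{equation}\label{G1}
\int_1^\infty\tg(s)s^{-1-p_0^*}ds<\infty,
\end{equation}
and the one attached to $k$ is
\begin{equation}\label{G0}
\begin{cases}
\int_1^\infty\tg(s)s^{-1-p_\mu^*}ds<\infty&\text{if }\mu>\mu_1,\\[1mm]
\int_1^\infty\tg(s\ln s)s^{-1-p_\mu^*}ds<\infty&\text{if }\mu=\mu_1,\ N\geq3,\\[1mm]
\int_1^\infty\tg(s)e^{-\delta s}ds<\infty\ \text{ for all }\delta>0
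&\text{if }\mu=\mu_1,\ N=2.
\end{cases}
\end{equation}

\begin{thmA}
Let $N\geq2$, $\mu\geq\mu_1$, $k\in\R$, and let $\nu,\lambda$ satisfy
\eqref{data}. Assume \eqref{G1} if $(\nu,\lambda)\neq(0,0)$, and \eqref{G0} if
$k\neq0$. Then \eqref{P} has exactly one weak solution.
\end{thmA}

\begin{thmB}
Assume \eqref{G0}. The weak solution of \eqref{P} with $\nu=0$, $\lambda=0$
satisfies
$$\lim_{x\to0}\frac{u(x)}{\phi(x)}=k .$$
\end{thmB}

These statements contain the three parts of the existence and uniqueness result
of \cite{ChVe2}, which are Theorems A, B and C there. The first part is the
case $(\nu,\lambda)=(0,0)$ together with the limit at $0$, and the second is
the case $k=0$. The third assumes
$\int_1^\infty\tg(s)s^{-1-\min\{p^*_\mu,p^*_0\}}ds<\infty$, which implies both
\eqref{G1} and \eqref{G0}. (For $\mu=\mu_1$, note that \eqref{G1} forces
$\tg(s)=O(s^{p_0^*})$, and that $p_0^*<p^*_{\mu_1}$.) In that part we add
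uniqueness and do not assume the weak $\Delta_2$-condition. The case $N=2$,
$\mu=\mu_1$, excluded in \cite{ChVe2}, is covered too. The limit in Theorem B is
printed as $k/c_\mu$ in \cite{ChVe2}. That value corresponds to the datum
$m=k\delta_0$; for $m=kc_\mu\delta_0$ the example $g=0$, $u=k\phi$ shows that
it must be $k$. We do not discuss the further results of \cite{ChVe2} on power
nonlinearities.

The proof of Theorem A has three steps. One choice of test function shows that
the solution depends monotonically and Lipschitz continuously on $m$. One
convex minimization then shows that an integrable error in the datum can be
removed. Finally, $k\phi$ plus a cut-off potential of the \emph{ordinary
Laplacian} solves the problem up to such an error, so the kernels of $\CL$ are
never needed. Besides \eqref{hardy} and the existence of $\gamma$, we use only
textbook elliptic theory \cite{GT} and the classical linear facts
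\eqref{green}--\eqref{marc} about $-\Delta$.

Several ingredients have a history. For the Laplacian, the stability of good
measures under $L^1$ perturbations and norm limits is known from Gallou\"et and
Morel \cite{GaMo} and Brezis, Marcus and Ponce \cite{BMP}; see \cite{BP} for
boundary data. The choice of test function is Holmgren's duality method.
Cutting the measures off near $0$ is taken from \cite{ChVe2}, and the
flattening of the boundary from \cite{GmVe}. Barriers made of perturbed
separable solutions are customary for Hardy operators, and the passage from
spheres to a full limit in Lemma \ref{limit} follows an idea of Gilbarg and
Serrin \cite{GiSe}.

Section 2 derives Theorem A from a few properties of $\gamma$ and $\phi$, which
are essentially contained in \cite{ChVe1}. Section 3 proves Theorem B and, with
the same local tools, reproves these properties. Thus no theorem of
\cite{ChVe1} or \cite{ChVe2} is assumed.

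\section{The subcritical case}

\subsection{The linear framework}

For $v=\gamma\xi\in C^1_c(\Omega)$, integration by parts gives the ground state
identity
\begin{equation}\label{gs}
Q(v)=\int_\Omega\big(|\nabla\xi|^2+\ell\xi^2\big)\gamma^2dx .
\end{equation}
Since $\gamma\in H$, the constant $1$ is a limit, in this weighted norm, of
compactly supported Lipschitz functions $0\leq\chi_n\leq1$. Truncating $\xi$
and multiplying by $\chi_n$, we see that $H$ consists of all $\gamma\xi$,
$\xi\in H^1_{loc}(\Omega)$, for which the integral in \eqref{gs} is finite. In
particular $H$ is stable under smooth cut-offs, so away from $0$ its elements
are $H^1$ functions with zero trace. By the $W^{2,q}$ estimates, $\gamma$ and
every $v\in H$ with $\CL v\in L^\infty_{loc}(\overline\Omega\setminus\{0\})$
belong to
$$C^1_*:=\{v\in C^1(\overline\Omega\setminus\{0\}):\
v=0\text{ on }\partial\Omega\setminus\{0\}\}.$$
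By Hopf's lemma, $\gamma/\rho$ extends to a positive continuous function on
$\overline\Omega\setminus\{0\}$.

\medskip\noindent{\bf Maximum principle.} {\it Let $\omega\subset\Omega$ be open
and $b\in L^\infty(\Omega)$, with either $b\geq0$, or $b\geq-\ell$ and
$\omega\neq\Omega$. If $v\in H\cap C(\Omega)$, $\CL v+bv\leq0$ in $\omega$ and
$v\leq0$ on $\Omega\cap\partial\omega$, then $v\leq0$ in $\omega$.}
\medskip

Indeed, put $\xi=v/\gamma$, test with
$\gamma\chi_n\min\{(\xi-\eta)^+,1/\eta\}\one_\omega$, and let $n\to\infty$, then
$\eta\downarrow0$. This gives
$\int_\omega(|\nabla\xi^+|^2+(\ell+b)(\xi^+)^2)\gamma^2dx\leq0$, hence $\xi^+=0$
in $\omega$. If $0\notin\overline\omega$, a cut-off shows that the principle
applies to any $v\in C^1_*$.

For $F\in H'$, let $\CL^{-1}F$ be the solution in $H$ of $\CL v=F$. The next two
propositions are proved in Section 3.

\begin{proposition}\label{test}
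{\rm(i)} $C^{-1}\rho|x|^{\alpha_+-1}\leq\gamma\leq C\rho|x|^{\alpha_+-1}$ in $\Omega$.

\noindent{\rm(ii)} $H$ is continuously embedded in $L^1(\rho^{-1}d\gamma)$, and
$\sigma:=\CL^{-1}(\gamma/\rho)$ satisfies $0\leq\sigma\leq C\gamma$.

\noindent{\rm(iii)} If $F$ is bounded with compact support in $\Omega$, then
$\gamma^{-1}\CL^{-1}F\in\X$.
\end{proposition}

\begin{proposition}\label{kernel}
There is a unique positive $\CL$-harmonic function $\phi\in C^1_*$ satisfying
\eqref{phi}. It is a linear solution with datum $c_\mu\delta_0$, where $c_\mu>0$.
\end{proposition}

By Proposition \ref{test}(ii) and the density of $C^1_c(\Omega)$ in $H$,
\begin{equation}\label{ibp}
\int_\Omega z\,\CL^*\zeta\,d\gamma=Q(z,\gamma\zeta)
\qquad\text{for }z\in H,\ \zeta\in\X .
\end{equation}

\subsection{Comparison and removal of integrable errors}

The two lemmas below use Proposition \ref{test} but not Proposition
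\ref{kernel}. The norm of a measure is its total variation.

\begin{lemma}\label{comp}
If $u_1,u_2$ are weak solutions with data $m_1,m_2$, then
\begin{equation}\label{contr}
\int_\Omega\Big(\frac{(u_1-u_2)^+}{\rho}+\big(g(u_1)-g(u_2)\big)^+\Big)d\gamma
\leq C_0\|(m_1-m_2)^+\|,
\end{equation}
where $C_0=1+\sup\sigma/\gamma$. Consequently weak solutions are unique,
$m_1\leq m_2$ implies $u_1\leq u_2$, and the set of $g$-good measures is closed
in norm.
\end{lemma}

\begin{proof}
Write $w=u_1-u_2$ and $g(u_1)-g(u_2)=bw$ with $b\geq0$. Let $\one_n$ be the
indicator of $\{\rho>1/n\}$, let $b_n=\min\{b,n\}\one_n$, and let $\psi_n\in H$
solve
$$\CL\psi_n+b_n\psi_n=\Big(b_n+\frac{\one_n}{\rho}\Big)\gamma\,\one_{\{w>0\}} .$$
Since $\gamma+\sigma$ is a supersolution, $\zeta_n=\psi_n/\gamma$ satisfies
$0\leq\zeta_n\leq C_0$. Since $\CL\psi_n$ is bounded with compact support,
$\zeta_n\in\X$. Subtracting the two identities \eqref{weak} with
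$\zeta=\zeta_n$, we get
$$\int_\Omega\Big(b_n+\frac{\one_n}{\rho}\Big)w^+d\gamma
+\int_\Omega(b-b_n)w\zeta_n\,d\gamma
=\int_{\overline\Omega}\zeta_n\,d(m_1-m_2)\leq C_0\|(m_1-m_2)^+\| .$$
The second integral tends to $0$ by dominated convergence, because
$bw\in L^1(d\gamma)$. Monotone convergence in the first gives \eqref{contr}.

If $g$-good measures $m_j$ converge in norm to $m$, then by \eqref{contr} their
solutions $u_j$ form a Cauchy sequence in $L^1(\rho^{-1}d\gamma)$, and the
$g(u_j)$ form one in $L^1(d\gamma)$. Passing to the limit in \eqref{weak} along
an a.e.\ convergent subsequence shows that $m$ is $g$-good.
\end{proof}

\begin{lemma}\label{corr}
Let $h$ be a linear solution with datum $m+f_0\,d\gamma$, where
$f_0\in L^1(d\gamma)$. If $g(h+t\gamma)\in L^1(d\gamma)$ for every $t\in\R$,
then $m$ is $g$-good.
\end{lemma}

\begin{proof}
Put $j(x,s)=g(h(x)+s)-g(h(x))$ and $J(x,s)=\int_0^sj(x,\tau)d\tau$. Then
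$J(x,\cdot)$ is convex, nonnegative and zero at $0$. Fix
$f\in C_c^\infty(\Omega)$. The functional
$$I(z)=\frac12Q(z)+\int_\Omega J(x,z)dx-\int_\Omega fz\,dx,\qquad z\in H,$$
is proper, strictly convex, coercive and, by Fatou's lemma, lower
semicontinuous. So it has a unique minimizer $z=\gamma\xi$. By \eqref{gs},
$$I(z)=\int_\Omega\Big(\frac12\gamma^2|\nabla\xi|^2
+\Big[\frac\ell2\gamma^2\xi^2-f\gamma\xi\Big]+J(x,\gamma\xi)\Big)dx .$$
None of these three terms increases when $\xi$ is truncated at the levels
$\pm M$, where $M=\sup|f|/(\ell\gamma)$. Hence $|z|\leq M\gamma$.

For $\zeta\in\X$, the hypothesis on $h$ and the monotonicity of $g$ now allow
us to differentiate $t\mapsto I(z+t\gamma\zeta)$ under the integral sign. At
$t=0$ we find
$$Q(z,\gamma\zeta)+\int_\Omega\big(g(h+z)-g(h)\big)\zeta\,d\gamma
=\int_\Omega f\zeta\,d\gamma .$$
By \eqref{ibp}, $h+z$ is a weak solution with datum $m+(f_0+g(h)+f)\,d\gamma$.
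Let $f$ tend to $-f_0-g(h)$ in $L^1(d\gamma)$ and apply the last assertion of
Lemma \ref{comp}.
\end{proof}

\subsection{Proof of Theorem A}

Uniqueness is in Lemma \ref{comp}. The measure $\gamma\nu+\beta\lambda$ is finite
and has no atom at $0$, so it is the norm limit of its restrictions to
$\{|x|\geq\epsilon\}$. By Lemma \ref{comp} we may therefore assume that $\nu$
and $\lambda$ vanish in a ball $B_\epsilon$ centered at $0$. Then $\rho|\nu|$
and $|\lambda|$ are finite. We may also assume $m\neq0$.

Let $P$ be the sum of the Green potential of $\nu$ and the Poisson integral of
$\lambda$, both for $-\Delta$. It is classical \cite{GmVe,BVV,MaVe} that
$P\in L^1(\Omega)$, that
\begin{equation}\label{green}
-\int_\Omega P\Delta\psi\,dx=\int_\Omega\psi\,d\nu
-\int_{\partial\Omega}\frac{\partial\psi}{\partial{\bf n}}\,d\lambda
\end{equation}
for all $\psi\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$ with
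$\Delta\psi\in L^\infty(\Omega)$, and that
\begin{equation}\label{marc}
\int_{\{|P|>s\}}\rho\,dx\leq Cs^{-p_0^*}\qquad\text{for }s>0 .
\end{equation}
Take a smooth $0\leq\chi\leq1$, equal to $0$ near $0$ and to $1$ outside
$B_{\epsilon/2}$. We claim that Lemma \ref{corr} applies to
$$h=\chi P+k\phi .$$

\noindent{\it Step 1: the datum of $h$.} Let $\zeta\in\X$. Then
$\gamma\zeta\in C^1_*$, and $\psi=\chi\gamma\zeta$ is admissible in
\eqref{green}, with $-\partial\psi/\partial{\bf n}=\chi\beta\zeta$. In
$\overline\Omega\cap B_\epsilon$, where $\nabla\chi$ is supported, $P$ is smooth
and vanishes on $\partial\Omega$. So \eqref{green} and one integration by parts
give
$$\int_\Omega\chi P\,\CL^*\zeta\,d\gamma
=\int_{\overline\Omega}\zeta\,d(\gamma\nu+\beta\lambda)+\int_\Omega f_0\zeta\,d\gamma,$$
where
$$f_0=\frac{\mu}{|x|^2}\chi P-2\nabla\chi\cdot\nabla P-P\Delta\chi\in L^1(d\gamma).$$
Moreover $\chi P\in L^1(\rho^{-1}d\gamma)$. By Proposition \ref{kernel}, $h$ is
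a linear solution with datum $m+f_0\,d\gamma$.

\medskip\noindent{\it Step 2: integrability.} By monotonicity,
$$|g(h+t\gamma)|\leq\tg(3\chi|P|)+\tg(3|k|\phi)+\tg(3|t|\gamma).$$
We check that each term on the right is in $L^1(d\gamma)$.

The first term is zero unless $(\nu,\lambda)\neq(0,0)$. In that case, since
$\gamma\leq C\rho$ on the support of $\chi$, \eqref{marc} bounds its integral by
$C+C\sum_{i\geq1}\tg(2^i)2^{-ip_0^*}$, which is finite by \eqref{G1}.

Suppose $k\neq0$. Condition \eqref{G0} implies
\begin{equation}\label{radial}
\int_0^1\tg(\tau a(r))\,r^{\alpha_++N-1}dr<\infty\qquad\text{for all }\tau>0 .
\end{equation}
To see this when $\alpha_-<0$, substitute $s=r^{\alpha_-}$ and note that
$r^{\alpha_++N}=s^{-p^*_\mu}$; if $\mu=\mu_1$, use also
$\tau s\ln s\leq\tau s\ln(\tau s)$ for $\tau,s\geq1$. When $\alpha_-=0$,
substitute $s=\ln(1/r)$. Now $\gamma\leq C|x|^{\alpha_+}$, while $\phi+\gamma$ is
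at most $Ca(|x|)$ near $0$ and is bounded elsewhere. Hence \eqref{radial}
controls the second and third terms.

If $k=0$, the second term is zero and \eqref{G1} holds, so that
$\tg(s)\leq C(1+s^{p_0^*})$. Since $\gamma\leq C|x|^{1-N/2}$, we get
$\tg(3|t|\gamma)\gamma\leq C|x|^{-N(N-2)/(N-1)}$, which is integrable. Thus
Lemma \ref{corr} applies, and $m$ is $g$-good.\qed

\section{Isolated boundary singularities}

\subsection{Barriers and limits at the origin}

Near $0$ we have $\Omega=\{x_N>\vartheta(x')\}$ with $\vartheta(0)=0$ and
$\nabla\vartheta(0)=0$. We use the coordinates $y=(x',x_N-\vartheta(x'))$, and
put $r=|y|$ and $D_s=\{y_N>0,\ r<s\}$. Then $dy=dx$, $|x-y|=O(r^2)$,
$y_N/\rho\to1$ as $x\to0$, and
\begin{equation}\label{flat}
\CL=\CL^0+O(r)\nabla_y^2+O(1)\nabla_y+O(r^{-1}),\qquad
\CL^0=-\Delta_y+\frac{\mu}{r^2}.
\end{equation}
The functions
$$\Gamma=\frac{y_N}{r}\,r^{\alpha_+},\qquad\Phi=\frac{y_N}{r}\,a(r)$$
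are $\CL^0$-harmonic, and $\Gamma=o(\Phi)$ at $0$. To treat them together, let
$\Psi=\frac{y_N}{r}A(r)$ denote either of them, and let $\alpha$ be the
corresponding exponent $\alpha_+$ or $\alpha_-$.

Let $\Delta'$ be the Laplace-Beltrami operator on the hemisphere
$\mathbb S^{N-1}_+$. Fix $\varepsilon\in(0,1)$ such that, for both values of
$\alpha$, the number $\Lambda=(\alpha+\varepsilon)(\alpha+\varepsilon+N-2)-\mu$
is not a Dirichlet eigenvalue of $-\Delta'$. Solve $-\Delta'w-\Lambda w=1$ in
$\mathbb S^{N-1}_+$ with $w=0$ on the equator, and set
$$W=r^{\alpha+\varepsilon}w(y/r),\qquad\Psi^\pm=\Psi\pm W .$$
Then $\CL^0W=r^{\alpha+\varepsilon-2}$ and $W=O(r^\varepsilon\Psi)$, so
$\Psi^\pm/\Psi\to1$ at $0$. By \eqref{flat}, both $\CL\Psi^\pm$ and
$(\CL-\ell)\Psi^\pm$ are of the form
$\pm r^{\alpha+\varepsilon-2}+O(r^{\alpha-1}|\ln r|)$. Hence in $D=D_\delta$, for
$\delta$ small,
\begin{equation}\label{bar}
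\tfrac12\Psi\leq\Psi^\pm\leq2\Psi,\qquad
\CL\Psi^+\geq(\CL-\ell)\Psi^+\geq r^{\alpha-1},\qquad\CL\Psi^-\leq0 .
\end{equation}
After multiplication by a cut-off equal to $1$ near $\overline D$, we regard
$\Gamma^\pm$ and $\Phi^\pm$ as elements of $C^1_*$, smooth on
$\overline\Omega\setminus\{0\}$.

\begin{lemma}\label{limit}
Let $v\in C^1_*$ satisfy, near $0$,
$$0\leq v\leq C\Psi,\qquad\CL v\leq\ell v,\qquad\CL v=o(r^{-2}A(r)).$$
Then $v/\Psi$ has a finite limit at $0$.
\end{lemma}

\begin{proof}
Put $v_s(y)=v(sy)/A(s)$. By \eqref{flat} and the $W^{2,q}$ estimates, every
sequence $s\to0$ has a subsequence along which $v_s$ converges in
$C^1_{loc}(\overline{\R^N_+}\setminus\{0\})$ to a function $V$ with $\CL^0V=0$
and $0\leq V\leq Cy_Nr^{\alpha-1}$. Expand $V$ in the Dirichlet eigenfunctions
of $\mathbb S^{N-1}_+$, the first of which is $y_N/r$. Each coefficient solves
an Euler equation and is $O(r^\alpha)$ on the whole of $(0,\infty)$. So the
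first coefficient is a multiple of $r^\alpha$, and the others vanish because
their exponents lie outside $[\alpha_-,\alpha_+]$. Thus $V=cy_Nr^{\alpha-1}$.
Since the convergence is $C^1$ up to the boundary, the oscillation of $v/\Psi$
on $\{r=s\}$ tends to $0$ as $s\to0$.

It remains to show that $M(s)=\sup_{r=s}v/\Psi^+$ converges. By \eqref{bar} and
the maximum principle for $\CL-\ell$, we have $M(s)\leq\max\{M(s'),M(s'')\}$ for
small $s'<s<s''$. Taking $s',s''$ in a sequence which realizes the lower limit,
we obtain $\limsup_{s\to0}M(s)\leq\liminf_{s\to0}M(s)$.
\end{proof}

\subsection{Proof of Propositions \ref{test} and \ref{kernel}}

\begin{proof}[Proof of Proposition \ref{test}]
First, $v=\Gamma^\pm$ belongs to $H$. Indeed, let $\theta$ be a cut-off equal to
$0$ in $D_s$ and to $1$ outside $D_{2s}$, with $|\nabla\theta|\leq C/s$. Then
$$Q(\theta v)=\int_\Omega\big(\theta^2v\CL v+v^2|\nabla\theta|^2\big)dx$$
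stays bounded as $s\to0$, because $v\CL v=O(r^{\varepsilon-N})$ and
$v^2=O(r^{2-N})$.

(i) Outside $D$ the function $\gamma$ is comparable with $\rho$, and so are
$\Gamma^\pm$ on $\Omega\cap\partial D$. By \eqref{bar} and the maximum principle
for $\CL$ and for $\CL-\ell$, we get $C^{-1}\Gamma^-\leq\gamma\leq C\Gamma^+$ in
$D$.

(ii) By (i), $\gamma/\rho\leq C|x|^{-N/2}$, so the embedding follows from
\eqref{hardy} and the Cauchy-Schwarz inequality. Thus $\sigma$ is well defined,
nonnegative and in $C^1_*$. In particular $\sigma\leq C\rho$ outside $D$. In $D$
we have $\CL\sigma\leq Cr^{\alpha_+-1}\leq C\CL\Gamma^+$, whence
$\sigma\leq C\Gamma^+$ there. So $\sigma\leq C\gamma$ in $\Omega$.

(iii) We may assume $F\geq0$. Then $\psi=\CL^{-1}F\in C^1_*$, and
$0\leq\psi\leq C\gamma$ by the maximum principle. The quotient $\psi/\gamma$ is
continuous on $\overline\Omega\setminus\{0\}$. By Lemma \ref{limit},
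$\psi/\Gamma$ and $\gamma/\Gamma$ have limits at $0$, and the second limit is
positive by (i). Hence $\psi/\gamma\in C(\overline\Omega)$, and
$\psi/\gamma\in\X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
{\it Step 1: $\Phi^+$ and $\Phi^-$ are linear solutions with data
$c\delta_0+(\CL\Phi^\pm)\,d\gamma$, for the same $c\in\R$.}
We have $\Phi^\pm\gamma/\rho=O(r^{1-N}|\ln r|)$ and
$\gamma\,\CL\Phi^\pm=O(r^{\varepsilon-N})$, and both are integrable. The quotient
$t=\Phi/\Gamma$ equals $r^{\alpha_--\alpha_+}$ or $\ln(1/r)$. Fix a smooth
function $\Theta$ with $\Theta=1$ on $(-\infty,1]$ and $\Theta=0$ on
$[2,\infty)$. For large $n$ put $\theta_n=\Theta(t/n)$ in $D$ and $\theta_n=1$
elsewhere, so that $r|\nabla\theta_n|+r^2|\nabla^2\theta_n|\leq C$. Let
$T_n(t)=t\,\Theta(t/n)$. Since $\Gamma$ and $\Gamma t$ are $\CL^0$-harmonic,
$$E_n:=\CL^0(\theta_n\Phi)=\CL^0\big(\Gamma T_n(t)\big)
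=-\Gamma\,T_n''(t)\,|\nabla_yt|^2 .$$
The support of $E_n$ shrinks to $\{0\}$. As $r^{2\alpha_++N-1}t'(r)$ is
constant,
\begin{equation}\label{mass}
\int_\Omega|E_n|\,d\gamma\leq C\int_n^{2n}|T_n''(t)|\,dt=C\int_1^2|T_1''(t)|\,dt .
\end{equation}
By \eqref{flat}, the remainder $R_n^\pm=\CL(\theta_n\Phi^\pm)-E_n$ is
$O(r^{\alpha_-+\varepsilon-2})$ uniformly in $n$. It converges pointwise, hence
in $L^1(d\gamma)$, to $\CL\Phi^\pm$. For $\zeta\in\X$, \eqref{ibp} gives
$\int\theta_n\Phi^\pm\CL^*\zeta\,d\gamma=\int(E_n+R_n^\pm)\zeta\,d\gamma$.
Therefore
$$\int_\Omega\Phi^\pm\CL^*\zeta\,d\gamma-\int_\Omega\zeta\,\CL\Phi^\pm\,d\gamma
=\lim_{n\to\infty}\int_\Omega E_n\zeta\,d\gamma .$$
Call $c$ the value of this limit for $\zeta=1$. By \eqref{mass} and the
continuity of $\zeta$ at $0$, its value in general is $c\,\zeta(0)$.

\medskip\noindent{\it Step 2: conclusion.} Lemma \ref{corr}, with $g=0$ and
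$h=\Phi^+$, yields a linear solution $\phi$ with datum $c\delta_0$. By
\eqref{ibp}, $\sigma$ is a linear solution with datum $(\gamma/\rho)\,d\gamma$.
By \eqref{bar}, $\pm\CL\Phi^\pm+C\gamma/\rho\geq0$ in $\Omega$ for $C$ large. So
Lemma \ref{comp} gives
$$\Phi^--C\sigma\leq\phi\leq\Phi^++C\sigma .$$
Since $\sigma=O(\Gamma)=o(\Phi)$, this proves \eqref{phi}. As
$\gamma^{-1}C_c^\infty(\Omega)\subset\X$, the function $\phi$ is $\CL$-harmonic.
It is $O(\rho)$ away from $0$, hence in $C^1_*$. If $c\leq0$, Lemma \ref{comp}
would give $\phi\leq0$, contradicting \eqref{phi}. Thus $c_\mu:=c>0$, and
$\phi>0$ by Lemma \ref{comp} and the strong maximum principle. Finally, two
functions as in the statement satisfy $\phi_1\leq(1+\eta)\phi_2$ near $0$ for
each $\eta>0$, hence in $\Omega$ by the maximum principle. So they coincide.
\end{proof}

\subsection{Proof of Theorem B}

If $k=0$ then $u=0$. Replacing $u$ by $-u$ and $g(s)$ by $-g(-s)$ if necessary,
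we may assume $k>0$. Then $u\geq0$ by Lemma \ref{comp}. Since $u$ is a linear
solution with datum $kc_\mu\delta_0-g(u)\,d\gamma$, the same lemma gives
$u\leq k\phi$. As $\CL u=-g(u)$ in $\Omega$, it follows that $u\in C^1_*$. The
function $a$ is decreasing on $(0,1)$, so \eqref{radial} implies
$$0\leq g(u)\leq\tg(Ca(r))\leq Cr^{-\alpha_+-N}
\int_0^r\tg(Ca(s))\,s^{\alpha_++N-1}ds=o(r^{\alpha_--2}).$$
By Lemma \ref{limit} with $\Psi=\Phi$, the quotient $u/\phi$ has a limit
$\kappa\in[0,k]$ at $0$.

To identify $\kappa$, put $F_n=g(u)\one_{\{\rho>1/n\}}$ and $z_n=\CL^{-1}F_n$.
Then $\CL(u+z_n)\leq0$, and $z_n=O(\gamma)=o(\phi)$ at $0$. For each $\eta>0$ the
inequality $u+z_n\leq(\kappa+\eta)\phi$ holds near $0$, hence in $\Omega$ by the
maximum principle. Thus $u+z_n\leq\kappa\phi$. We integrate this against
$\ell\,d\gamma$ and use $\ell\int z_n\,d\gamma=Q(z_n,\gamma)=\int F_n\,d\gamma$
to obtain
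$$\int_\Omega(\ell u+F_n)\,d\gamma\leq\kappa\ell\int_\Omega\phi\,d\gamma
=\kappa c_\mu .$$
As $n\to\infty$ the left-hand side tends to $\int_\Omega(\ell u+g(u))\,d\gamma$,
which equals $kc_\mu$ by \eqref{weak} with $\zeta=1$. Hence $\kappa=k$.\qed

\end{document}
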